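\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\Bbbk}
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\mathbf w}
\newcommand{\Orb}{\mathcal O}
\newcommand{\MOn}{\overline{M}_{0,n}}
\newcommand{\GD}{\mathcal G_{\Delta}}
\newcommand{\LD}{\mathcal L_{\Delta}}
\newcommand{\Fw}{\mathcal F_{\Delta,\mathbf w}}

\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

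\begin{document}

\title{A short proof of the toric bounds for nef cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An embedding of a projective variety $Y$ into a toric variety gives polyhedral lower bounds for the nef cone of $Y$ and, under further hypotheses, a polyhedral upper bound. We give an elementary proof of this theorem of Gibney and Maclagan in its full generality. The curves responsible for the upper bound are constructed directly on $Y$, and the ambient fan is neither refined nor completed.
\end{abstract}

\maketitle

\section{Introduction}

Deciding whether a divisor on a projective variety $Y$ is nef means testing it against every curve on $Y$. It is therefore useful to have finite lists of linear inequalities that are sufficient, or necessary, for nefness. Gibney and Maclagan \cite{GM} obtained such lists from an embedding $i\colon Y\to X_\Delta$ into a toric variety, which may be singular and need not be complete. They defined three cones $\GD$, $\LD$, and $\Fw$ in $\Pic(X_\Delta)_\R$ and proved that
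\[
i^*(\GD)\subseteq i^*(\LD)\subseteq \Nef(Y)\subseteq i^*(\Fw).
\]
For the last inclusion one assumes that $i^*$ maps onto $N^1(Y)_\R$ and that $\Delta$ is supported on the tropical variety of $Y$, whose multiplicities form the vector $\w$. The lower bounds recover the nef cone of a Mori dream space. For $\MOn$ the upper bound is the cone of $\mathrm F$-divisors.

In this paper we give a simpler proof of this result (Theorem~\ref{t:bound}). The difficulty lies in the upper bound, where multiplicities defined by initial ideals have to be recognized as intersection numbers. In \cite{GM} this is done by refining $\Delta$ to a smooth fan that gives a tropical compactification in the sense of Tevelev \cite{Tevelev}, extending it to a smooth projective fan, and applying a lemma of Sturmfels and Tevelev \cite[Lemma~3.2]{ST} in the resulting Chow ring. The existence of the refinement comes from a Hilbert scheme construction, and the lemma comes from the Cohen--Macaulay property that flatness provides. Some of these steps can be replaced by a reference to Katz and Payne \cite[Lemma~2.3]{KP}, but that lemma is itself proved by refining until the Cohen--Macaulay property holds.

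We use none of these results. Starting from the part of $Y$ in the torus, we take the closure, intersect with an orbit of one dimension less, and repeat. Each step takes place in a chart $\mathbb A^1\times(\text{torus})$, however singular $X_\Delta$ may be, and in this chart it is just the formation of an initial ideal. After $\dim Y-1$ steps we have a curve in $Y$. One more step gives a Cartier divisor on its closure, and the length of this divisor is the tropical multiplicity by definition. Besides the basic dictionary of toric geometry, the proof needs only Hilbert's basis theorem, Krull's principal ideal theorem, and the fact that the degree of an effective Cartier divisor on a complete curve is its length.

Several ideas used here are not new. Testing against curves in the boundary strata is the strategy of \cite{GM}, and our proof of the lower bound is theirs with the toric completion removed. Reduction to a curve by an initial degeneration is familiar from proofs of the balancing condition; see \cite[\S2.5]{Speyer}, \cite{Katz}, and \cite[\S3.4]{MS}. Lemma~\ref{l:iterate} is standard in Gr\"obner theory \cite[Proposition~1.13]{GBCP}. Lemma~\ref{l:step} is the simplest case of the known relation between boundary strata and initial degenerations; compare \cite[Lemma~2.2]{Tevelev} and \cite[Lemma~3.2]{GLRS}. We prove both lemmas in full. Our contribution is the observation that iterating this simplest case along a flag of faces proves the theorem on the given fan.

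Section~\ref{s:cones} introduces the three cones. The theorem is stated and proved in Section~\ref{s:bounds}, and Section~\ref{s:examples} illustrates the construction of the curves.

\section{Cones of divisors on a toric variety}\label{s:cones}

We work over an algebraically closed field $\K$ of any characteristic. Our reference for toric varieties is \cite[Chapter~3]{FultonToric}. Let $M$ and $N$ be dual lattices of rank $n$, and let $X_\Delta$ be the normal toric variety with torus $T=\Spec\K[M]$ given by a fan $\Delta$ in $N_\R$. The set of $k$-dimensional cones is $\Delta(k)$. For $\sigma\in\Delta$ put $M_\sigma=M\cap\sigma^\perp$. The corresponding orbit is $\Orb(\sigma)=\Spec\K[M_\sigma]$, and its closure $V(\sigma)$ is again a normal toric variety. A real divisor class is \emph{effective} if it is represented by a nonnegative real combination of prime divisors.

\begin{definition}[{\cite[\S2]{GM}}]
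The cone $\GD\subseteq\Pic(X_\Delta)_\R$ is the convex cone spanned by the globally generated line bundles, and
\[
\LD=\{D\in\Pic(X_\Delta)_\R : D|_{V(\sigma)}\text{ is effective for all }\sigma\in\Delta\}.
\]
If $\Delta$ is pure of dimension $d$ and $\w\in\Hom(A_{n-d}(X_\Delta),\R)$, then
\[
\Fw=\{D\in\Pic(X_\Delta)_\R : \w(D\cdot[V(\tau)])\geq0\text{ for all }\tau\in\Delta(d-1)\}.
\]
\end{definition}

The following lemma takes care of real coefficients.

\begin{lemma}\label{l:effective}
On a normal toric variety $V$, every effective class $D\in\Pic(V)_\R$ is a nonnegative combination of classes of effective torus-invariant Cartier divisors.
\end{lemma}

\begin{proof}
Every Weil divisor is linearly equivalent to an invariant one, whose space of sections is spanned by characters. Hence $D$ is represented by an effective invariant $\R$-divisor $E$. It is also represented by a real combination of invariant Cartier divisors, and the two representatives differ by a real combination of divisors of characters. Thus $E$ lies in the intersection of the nonnegative orthant with the real span of the invariant Cartier divisors. This intersection is a rational polyhedral cone, so it is generated by Cartier divisors.
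\end{proof}

\section{Bounds for the nef cone}\label{s:bounds}

We begin with the tropical notions that enter the statement. A vector $v\in N_\R$ gives the monomial $\chi^u$ the weight $\langle u,v\rangle$. The initial form $\inn_v f$ of $f\in\K[M]$ is the sum of its terms of least weight. The initial forms of the elements of an ideal $I$ span the initial ideal $\inn_v I$.

Let $Y^0\subseteq T$ be a $d$-dimensional subvariety with ideal $I(Y^0)$. Its tropical variety $\trop(Y^0)$ is the support of a rational fan $\Sigma'$ of pure dimension $d$, chosen so that $\inn_v I(Y^0)$ is constant on the relative interior of each cone; see \cite[Chapter~3]{MS}.

\begin{definition}\label{d:weights}
The \emph{multiplicity} $m_\gamma$ of $\gamma\in\Sigma'(d)$ is the sum of the multiplicities of the associated primes of $\inn_v I(Y^0)$, where $v\in\relint\gamma$. If $|\Delta|=\trop(Y^0)$, then $\w\in\Hom(A_{n-d}(X_\Delta),\R)$ is the homomorphism whose value $w_\sigma$ on $[V(\sigma)]$, for $\sigma\in\Delta(d)$, is the multiplicity of any $\gamma\in\Sigma'(d)$ whose relative interior meets that of $\sigma$.
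\end{definition}

This is the definition used in \cite{GM}. The usual justification for it is the balancing condition, which our argument also reproves (Remark~\ref{r:balancing}).

\begin{theorem}[{\cite[Theorem~3.2]{GM}}]\label{t:bound}
Let $Y$ be a projective variety of dimension $d$, and let $i\colon Y\to X_\Delta$ be an embedding into a normal toric variety. In $N^1(Y)_\R$ we have
\[
i^*(\GD)\subseteq i^*(\LD)\subseteq\Nef(Y).
\]
Suppose also that $Y^0=Y\cap T$ satisfies $\trop(Y^0)=|\Delta|$ and that $i^*\colon\Pic(X_\Delta)_\R\to N^1(Y)_\R$ is surjective. Then, with $\w$ as in Definition~\ref{d:weights},
\[
\Nef(Y)\subseteq i^*(\Fw).
\]
\end{theorem}

The upper bound rests on two lemmas about initial ideals. Both use the following evident fact.
\begin{itemize}
\item[$(*)$] If no two of $f_1,\dots,f_r$ have a monomial in common, then $\inn_v(\sum f_k)$ is the sum of some of the $\inn_v f_k$.
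\end{itemize}

\begin{lemma}\label{l:iterate}
Let $I\subseteq\K[M]$ be an ideal and let $v,e\in N_\R$. Then $\inn_{v+\epsilon e}I=\inn_e\inn_v I$ for all sufficiently small $\epsilon>0$.
\end{lemma}

\begin{proof}
Write $\K[M]=\K[x_1^{\pm1},\dots,x_n^{\pm1}]$, and let $x_0$ be a new variable of weight zero. The ideal $I$ is obtained from a homogeneous ideal $H\subseteq\K[x_0,\dots,x_n]$ by setting $x_0=1$ and inverting the other variables. This operation commutes with taking initial ideals, since each element of the resulting ideal is a Laurent monomial times $f|_{x_0=1}$ for a homogeneous $f\in H$. So it suffices to treat $H$.

The ideal $\inn_v H$ is graded by $v$-weight, and each of its elements of a single $v$-weight has the form $\inn_v f$ with $f\in H$. By $(*)$ the polynomials $\inn_e\inn_v f$ therefore generate $\inn_e\inn_v H$. Finitely many of them suffice, and for these $\inn_e\inn_v f=\inn_{v+\epsilon e}f$ once $\epsilon$ is small. Hence $\inn_e\inn_v H\subseteq\inn_{v+\epsilon e}H$. In each degree, taking an initial ideal replaces a finite-dimensional space by its associated graded space for the weight filtration. Both ideals thus have the Hilbert function of $H$, so they are equal.
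\end{proof}

From now on closures are taken in $X_\Delta$, and all closures and intersections are scheme-theoretic. For a closed subscheme $Z\subseteq\Orb(\tau)$ with ideal $J\subseteq\K[M_\tau]$, put $I(Z)=J\,\K[M]$. Since $M_\tau$ is a direct summand of $M$, the subscheme of $T$ defined by $I(Z)$ is isomorphic to $Z\times\mathbb G_m^{\dim\tau}$.

\begin{lemma}\label{l:step}
Let $\tau$ be a facet of $\sigma\in\Delta$, and let $Z\subseteq\Orb(\tau)$ be a closed subscheme. Then for every $e\in\relint\sigma$,
\[
\inn_e I(Z)=I\bigl(\overline Z\cap\Orb(\sigma)\bigr).
\]
\end{lemma}

\begin{proof}
Write $M_\tau=M_\sigma\oplus\mathbb Zu$ with $\langle u,e\rangle>0$, and put $R=\K[M_\sigma]$ and $t=\chi^u$. The affine chart of $V(\tau)$ given by $\sigma$ is
\begin{equation}\label{e:chart}
\Orb(\tau)\cup\Orb(\sigma)=\Spec R[t],\qquad \Orb(\sigma)=\{t=0\}.
\end{equation}
Let $J\subseteq R[t^{\pm1}]$ be the ideal of $Z$. In this chart $\overline Z$ has ideal $J\cap R[t]$. So the ideal $J'\subseteq R$ of $\overline Z\cap\Orb(\sigma)$ consists of zero and the coefficients of the lowest powers of $t$ in the nonzero elements of $J$. For $f\in R[t^{\pm1}]$ the lowest term in $t$ is $\inn_e f$, so the initial forms of the elements of $J$ generate $J'\,\K[M]$. They also generate $\inn_e I(Z)$. This follows from $(*)$, because each element of $I(Z)$ is a sum $\sum\chi^{u_k}f_k$ with $f_k\in J$ and with the $u_k$ distinct modulo $M_\tau$.
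\end{proof}

We can now realize each inequality defining $\Fw$ by a curve on $Y$.

\begin{proposition}\label{p:curve}
Let $i\colon Y\to X_\Delta$ be an embedding of a complete $d$-dimensional variety with $\trop(Y^0)=|\Delta|$. For each $\tau\in\Delta(d-1)$ there is an effective $1$-cycle $[C_\tau]$ on $Y$ such that
\[
i^*D\cdot[C_\tau]=\w(D\cdot[V(\tau)])\qquad\text{for all }D\in\Pic(X_\Delta)_\R.
\]
\end{proposition}

\begin{proof}
Choose faces $\{0\}=\tau_0\subset\tau_1\subset\dots\subset\tau_{d-1}=\tau$ with $\dim\tau_j=j$, and set
\[
Z_0=Y^0,\qquad Z_j=\overline{Z_{j-1}}\cap\Orb(\tau_j),\qquad C=\overline{Z_{d-1}}.
\]
Then $C$ is a closed subscheme of $Y\cap V(\tau)$, so it is complete.

Let $\sigma$ range over the $d$-dimensional cones containing $\tau$. These cones are maximal, so the complement of $\Orb(\tau)$ in $V(\tau)$ is the disjoint union of the divisors $V(\sigma)=\Orb(\sigma)$, which are Cartier by \eqref{e:chart}. The scheme $E_\sigma=C\cap V(\sigma)$ is complete and affine, hence finite. It is an effective Cartier divisor on $C$, since $t$ is a nonzerodivisor modulo $J\cap R[t]$ for any ideal $J$ of $R[t^{\pm1}]$.

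\smallskip\noindent
\textbf{The length of $E_\sigma$ is $w_\sigma$.}
Extend the flag by $\tau_d=\sigma$, so that $Z_d=E_\sigma$. Starting from $v_0=0$, put $v_j=v_{j-1}+\epsilon_je_j$ with $e_j\in\relint\tau_j$ and $\epsilon_j>0$ sufficiently small. Then $v_j\in\relint\tau_j$, and Lemmas~\ref{l:iterate} and~\ref{l:step} give inductively
\[
\inn_{v_j}I(Y^0)=\inn_{e_j}I(Z_{j-1})=I(Z_j).
\]
In the last step, take $e_d$ outside the linear spans of the cones of $\Sigma'$ of dimension less than $d$. The line $v_{d-1}+\R e_d$ meets each of these spans at most once, so for small $\epsilon_d$ we have $v_d\in\relint\gamma$ for some $\gamma\in\Sigma'(d)$. The ideal $\inn_{v_d}I(Y^0)=I(E_\sigma)$ defines $E_\sigma\times\mathbb G_m^d$. It has one associated prime for each point of $E_\sigma$, with multiplicity the length of $E_\sigma$ at that point. Thus $w_\sigma=m_\gamma=\length E_\sigma$.

\smallskip\noindent
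\textbf{Apart from isolated points, $C$ is a curve.}
Every irreducible component of $C$ meets $\Orb(\tau)$. A component contained in $\Orb(\tau)$ is complete and affine, so it is an isolated point. Any other component has positive dimension and meets some Cartier divisor $V(\sigma)$ in a nonempty finite set, so it is a curve by Krull's principal ideal theorem. Let $C_\tau$ be $C$ with its isolated points removed. This does not change the $E_\sigma$. Let $[C_\tau]$ be the fundamental cycle of $C_\tau$.

\smallskip\noindent
\textbf{The degree of $D$ on $C_\tau$.}
For an effective Cartier divisor on a complete, purely one-dimensional scheme, the intersection number with the fundamental cycle equals the length of the divisor \cite[Lemma~1.7.2]{FultonIT}. So on $V(\tau)$ we have
\begin{equation}\label{e:degree}
V(\sigma)\cdot[C_\tau]=\length E_\sigma=w_\sigma.
\end{equation}
Represent $D|_{V(\tau)}$ by an invariant divisor $\sum a_\sigma V(\sigma)$. Then $D\cdot[V(\tau)]=\sum a_\sigma[V(\sigma)]$ by definition, and \eqref{e:degree} gives
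\[
i^*D\cdot[C_\tau]=\sum a_\sigma w_\sigma=\w(D\cdot[V(\tau)]).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
For each $\sigma\in\Delta$, a globally generated line bundle has a section that does not vanish identically on $V(\sigma)$. Since $\LD$ is a convex cone, this gives $\GD\subseteq\LD$.

Let $D\in\LD$, let $C\subseteq Y$ be an irreducible curve, and let $\Orb(\sigma)$ be the orbit containing the generic point of $C$. Then $C\subseteq V(\sigma)$. By Lemma~\ref{l:effective}, the class $D|_{V(\sigma)}$ is a nonnegative combination of effective Cartier divisors disjoint from $\Orb(\sigma)$. None of these contains $C$, so $i^*D\cdot C\geq0$. Hence $i^*(\LD)\subseteq\Nef(Y)$.

Under the additional hypotheses, any nef class on $Y$ has the form $i^*D$. Proposition~\ref{p:curve} gives $\w(D\cdot[V(\tau)])=i^*D\cdot[C_\tau]\geq0$ for every $\tau\in\Delta(d-1)$, so $D\in\Fw$.
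\end{proof}

The proposition also tells us when the upper bound is attained.

\begin{corollary}\label{c:sharp}
Under all the hypotheses of Theorem~\ref{t:bound}, we have $\Nef(Y)=i^*(\Fw)$ if and only if the classes $[C_\tau]$ generate the closed cone of curves of $Y$.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:curve} and the surjectivity of $i^*$, the cone $i^*(\Fw)$ is dual to the cone generated by the finitely many classes $[C_\tau]$. Two closed convex cones agree exactly when their duals do.
\end{proof}

\begin{remark}\label{r:balancing}
The statement of Theorem~\ref{t:bound} presupposes that $\w$ is well defined. This too follows from the argument above. Suppose first that each $\sigma\in\Delta(d)$ lies in a single cone of $\Sigma'$, so that the numbers $w_\sigma$ are unambiguous. That is all the proof of \eqref{e:degree} requires. The divisor of a character of $\Orb(\tau)$ has degree zero on $C_\tau$, so \eqref{e:degree} gives the balancing condition
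\[
\sum_{\sigma\supset\tau}w_\sigma\,e_{\sigma/\tau}=0,
\]
where the $e_{\sigma/\tau}$ are the primitive generators of the rays of the fan of $V(\tau)$.

In general, apply this to the common refinement of $\Delta$ and $\Sigma'$. The closure of $Y^0$ is still complete there, as a refinement induces a proper morphism. At a wall interior to a cone $\sigma\in\Delta(d)$, balancing says that the two adjacent multiplicities agree. So $w_\sigma$ is unambiguous, and the previous paragraph applies to $\Delta$ itself. Finally, the divisors of characters on the $V(\tau)$ generate the relations among the generators $[V(\sigma)]$ of $A_{n-d}(X_\Delta)$ \cite[Proposition~2.1]{FS}, so the $w_\sigma$ define a homomorphism.
\end{remark}

\section{Examples}\label{s:examples}

In the first example $C_\tau$ is simply $Y\cap V(\tau)$. The second shows why in general we restrict to an orbit and take the closure again at every step.

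\begin{example}
For the embedding of $\MOn$ used in \cite[\S6]{GM}, the invariant divisors of $X_\Delta$ cut out the boundary divisors of $\MOn$, and these have simple normal crossings. Each $Z_j$ is therefore a reduced open boundary stratum, and $C_\tau$ is the one-dimensional stratum indexed by $\tau$. Proposition~\ref{p:curve} thus recovers the identification of $i^*(\Fw)$ with the cone of $\mathrm F$-divisors.
\end{example}

\begin{example}
The variety $Y$ can fail to be Cohen--Macaulay where it meets a closed orbit \cite[Example~3.10]{ST}. Consider the classical case of two planes meeting at a point. Suppose that $d=2$, that $\sigma\in\Delta(2)$ is a smooth cone with ray $\tau$, and that the completed local ring of $Y$ at a point $p\in\Orb(\sigma)$ is
\[
A=\K[[x_1,x_2,x_3,x_4]]/\bigl((x_1,x_2)\cap(x_3,x_4)\bigr).
\]
Let $V(\tau)$ be given by $s=x_1-x_3$, and the other invariant divisor through $p$ by $t=x_2-x_4$. Each branch meets $V(\sigma)$ transversally, so $p$ should contribute $2$ to $w_\sigma$. However, $A/(s,t)$ has length $3$. The excess comes from the embedded point of
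\[
A/(s)=\K[[x_1,x_2,x_4]]/(x_1^2,\,x_1x_2,\,x_1x_4,\,x_2x_4).
\]
Taking the closure of $Z_1=Y\cap\Orb(\tau)$ removes the $t$-torsion, which is the ideal $(x_1)$. The completed local ring of $C_\tau$ at $p$ is therefore $\K[[x_2,x_4]]/(x_2x_4)$, in which $t$ cuts out a scheme of length $2$.
\end{example}

\begin{thebibliography}{GLRS26}

\bibitem[Ful93]{FultonToric}
W.~Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies 131, Princeton University Press, 1993.

\bibitem[Ful98]{FultonIT}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[FS97]{FS}
W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology \textbf{36} (1997), 335--353.

\bibitem[GM10]{GM}
A.~Gibney and D.~Maclagan, \emph{Lower and upper bounds for nef cones}, arXiv:1009.0220.

\bibitem[GLRS26]{GLRS}
S.~T.~Griffin, J.~Levinson, R.~Ramadas, and R.~Silversmith, \emph{Degenerations in tropical compactifications and tropical intersection theory of $\overline{M}_{0,n}$}, arXiv:2604.15511.

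\bibitem[Kat09]{Katz}
E.~Katz, \emph{A tropical toolkit}, Expo. Math. \textbf{27} (2009), 1--36.

\bibitem[KP09]{KP}
E.~Katz and S.~Payne, \emph{Realization spaces for tropical fans}, arXiv:0909.4582.

\bibitem[MS15]{MS}
D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Graduate Studies in Mathematics 161, American Mathematical Society, 2015.

\bibitem[Spe05]{Speyer}
D.~Speyer, \emph{Tropical geometry}, Ph.D. thesis, University of California, Berkeley, 2005.

\bibitem[Stu96]{GBCP}
B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, American Mathematical Society, 1996.

\bibitem[ST08]{ST}
B.~Sturmfels and J.~Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. \textbf{15} (2008), 543--562.

\bibitem[Tev07]{Tevelev}
J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007), 1087--1104.

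\end{thebibliography}

\end{document}
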